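# The Hausdorff dimension of Okamoto's functions and their parameter derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_a$ be Okamoto's function. We prove that the graph of $\partial_a^kF_a$ has Hausdorff dimension $1+\log_3(4a-1)$ for every $k\ge1$ and every $a\in(1/2,1)$. For $F_a$ itself this formula fails at infinitely many parameters, and it holds whenever $1/a$ is not an algebraic integer. The main tool is a projection theorem, valid in every direction and with arbitrary overlaps, for self-affine measures whose linear parts are multiples of unipotent matrices. It also shows that $\sum\pm n\lambda^n$ has dimension one for every $\lambda\in[1/2,1)$.

## 1. Introduction

Put
$$T_{-1}(y)=ay,\qquad T_0(y)=a+(1-2a)y,\qquad T_1(y)=ay+1-a .$$
Okamoto's function is the continuous function on $[0,1]$ satisfying $F_a((x+i+1)/3)=T_i(F_a(x))$ for $i=-1,0,1$. The family contains the nowhere differentiable functions of Bourbaki ($a=2/3$) and Perkins ($a=5/6$).

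Allaart, Dalaklis, Kawamura, Ortiz and Zheng [2] introduced $M_{k,a}=\partial_a^kF_a$. They proved that its graph has box dimension $1$ for $a\le1/2$, and box dimension
$$s(a)=1+\log_3(4a-1)$$
for $a>1/2$. The Hausdorff dimension is therefore in question only for $a>1/2$.

**Previous results.** McCollum [15] claimed that $\dim_H\operatorname{Graph}F_a=s(a)$ for all $a>1/2$, but the proof was incorrect. Allaart [1] suggested that equality might fail for some $a$. Bárány and Prokaj [5] proved it outside a parameter set of Hausdorff dimension zero. The recent solution of the exact overlaps conjecture [11, 16] (see also [19]) gives it whenever the maps $T_i$ have no exact overlaps. The general formula for fractal interpolation functions in [14] excludes this family.

To my knowledge, no exceptional parameter was known, and the Hausdorff dimension of the graph of $M_{k,a}$ was not known for any $k\ge1$ and $a>1/2$. We solve the latter problem completely.

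**Theorem 1.** *For every $k\ge1$ and every $a\in(1/2,1)$,*
$$\dim_H\operatorname{Graph}M_{k,a}=1+\log_3(4a-1).$$

For $k=0$ the answer depends on the arithmetic of $a$. Give $T_i$ a probability proportional to the absolute value of its slope. Let $\chi(a)$ be the mean of $-\log|T_i'|$. Let $h(a)=\lim\frac1nH(T_{\omega_1}\circ\dots\circ T_{\omega_n})$, where the $\omega_j$ are independent with these probabilities and $H$ is Shannon entropy.

**Theorem 2.** *Let $\mathcal E=\{a\in(1/2,1):\dim_H\operatorname{Graph}F_a<s(a)\}$.*

*(a) For each $m\ge3$, the positive root of $a+a^2+\dots+a^{m-1}=1$ belongs to $\mathcal E$. In particular $(\sqrt5-1)/2\in\mathcal E$.*

*(b) If $a\in\mathcal E$, then $1/a$ is an algebraic integer. In particular $\mathcal E$ contains no rational number.*

*(c) $a\in\mathcal E$ if and only if $h(a)<\chi(a)$.*

Thus $\mathcal E$ is countably infinite. We do not obtain an explicit list of all its elements.

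### The projection theorem

Let $\mathcal A$ be a finite alphabet, $p$ a positive probability vector, $\mathbb P=p^{\mathbb N}$, and $\sigma$ the shift on $\mathcal A^{\mathbb N}$. Index the coordinates of $\mathbb R^{k+1}$ by $0,\dots,k$. Consider maps
$$f_i(z)=r_iU_iz+d_i,\qquad 0<|r_i|<1,$$
where each $U_i$ is lower triangular with ones on the diagonal.

Let $J=(X_0,\dots,X_k)$ be the coding map, so $J(\omega)=f_{\omega_1}(J(\sigma\omega))$. Let $\nu_j$ be the law of $J_j=(X_0,\dots,X_j)$. Define
$$\chi=-\sum_ip_i\log|r_i|,\qquad \kappa_j=\sum_ip_i(U_i)_{j,j-1},\qquad I_j=H(p)-H(\omega_1\mid J_j).$$
We let $J_{-1}$ be constant, so $I_{-1}=0$. Logarithms without a base are natural.

**Theorem 3.** *Suppose $\kappa_1\cdots\kappa_k\ne0$. If $c_k\ne0$, the law of $Z=c_0X_0+\dots+c_kX_k$ is exact dimensional, with dimension*
$$\min\{1,\dim\nu_k\}=\min\{1,I_k/\chi\}.$$

Applying this to each $\nu_j$ determines the dimension of every projection of $\nu_k$ to a line. Earlier theorems of this kind use dense rotations [10], strong irreducibility [3, 4], or an irrationality condition on diagonal matrices [18]. None of these is available here.

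Bernoulli convolutions have dimension less than one at reciprocals of Pisot numbers in $(1,2)$ [9]. Any nonconstant polynomial weight removes all such exceptions.

**Corollary 4.** *For every nonconstant real polynomial $P$ and every $\lambda\in(0,1)$, the law of $\sum_{n\ge0}\pm P(n)\lambda^n$, with independent fair signs, has dimension $\min\{1,\log2/\log(1/\lambda)\}$.*

**Method.** On a cylinder of depth $n$, the variable $Z$ is an affine function of $(n^kX_0,n^{k-1}X_1,\dots,X_k)$, evaluated on the remaining symbols. We show that this stretched vector retains the full dimension of $\nu_k$ below unit scale, uniformly in $n$. As the depth varies, the direction of projection sweeps out a moment curve, and most directions on that curve are good. This proves Theorem 3. Theorem 1 then reduces to the inequality $I_1\ge\chi$, which we prove for all $a$.

### Results used

Besides classical facts, we use three results.

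**(FH)** The measure $\nu_k$ is exact dimensional with dimension $I_k/\chi$. This is [6, Theorem 2.8], since all Lyapunov exponents are equal. We need it only for the upper bound in Theorem 3 and to identify $\dim\nu_k$.

**(GGW)** Let $\gamma(s)$ be an invertible linear image of $(1,s,\dots,s^k/k!)$. Fix $0<\alpha<\alpha'<1$ and $C$. Let $\eta$ be a measure on a unit cube with $\eta(B(z,\rho))\le C\rho^{\alpha'}$ for all $z,\rho$. For $s\in\Lambda_\delta:=\delta\mathbb Z\cap[0,1)$, let $A_s$ be a union of at most $C\delta^{-\alpha}$ intervals of length $\delta$. Then, uniformly in $\eta$ and $(A_s)$,
$$\delta\sum_{s\in\Lambda_\delta}\eta\{z:\gamma(s)\cdot z\in A_s\}\longrightarrow0\qquad(\delta\to0).$$

This is trivial for $k=0$. For $k\ge1$ it follows from Gan, Guo and Wang [7, Theorem 2.1]. Indeed, the sets in the sum are covered by $O(\delta^{-1-\alpha})$ slabs of width $\delta$. If the points lying in at least $\delta^{\varepsilon-1}$ slabs have mass $M$, that theorem bounds the number of slabs below by $c_\varepsilon M\delta^{-1-\alpha'+O(\sqrt\varepsilon)}$. For small fixed $\varepsilon$ this forces $M\to0$. The other points contribute $O(\delta^\varepsilon)$.

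**(EO)** A self-similar measure on $\mathbb R$ with random walk entropy $h$ and Lyapunov exponent $\chi$ has dimension $\min\{1,h/\chi\}$ [11, 16]. We use these two preprints only for Theorem 2(b) and (c).

## 2. Proof of the projection theorem

For a word $w$, we write $[w]$ for its cylinder and $p_w,r_w,U_w$ for the corresponding products. The first $n$ symbols of $\omega$ are denoted $\omega|n$. We use the maximum norm, and put
$$r_*=\min_i|r_i|,\qquad d_*=\min\{1,I_k/\chi\},\qquad \pi=(c_0,\dots,c_k).$$

### 2.1. Rescaling

For $T\ge1$ let $\Delta_T=\operatorname{diag}(T^k,\dots,T,1)$ and $V_T=\Delta_TJ$. Since $\Delta_TU_i^{\pm1}\Delta_T^{-1}=\mathrm{Id}+O(1/T)$,
$$\|\Delta_TU_w^{\pm1}\Delta_T^{-1}\|\le e^{C|w|/T}.\tag{1}$$
Taking $T=|w|=n$ gives $(U_w)_{jl}=O(n^{j-l})$ for $j\ge l$. In particular,
$$\operatorname{osc}_{[w]}Z=O(n^k|r_w|).\tag{2}$$

For $l<k$,
$$(U_{\omega|n+1})_{kl}-(U_{\omega|n})_{kl}=(U_{\omega|n})_{k,l+1}(U_{\omega_{n+1}})_{l+1,l}+O(n^{k-l-2}).$$
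Downward induction on $l$, the strong law of large numbers and summation by parts give
$$n^{l-k}(U_{\omega|n})_{kl}\to\frac{\kappa_{l+1}\cdots\kappa_k}{(k-l)!}\quad\text{almost surely.}$$
Define the curve $\gamma$ by $\gamma(s)_l=c_k\kappa_{l+1}\cdots\kappa_k\,s^{k-l}/(k-l)!$. Our hypotheses ensure that (GGW) applies to it. Almost surely,
$$\max_{n\le2T}\big|\pi U_{\omega|n}\Delta_T^{-1}-\gamma(n/T)\big|\to0\qquad(T\to\infty).\tag{3}$$

### 2.2. Uniform non-concentration

The first lemma is the standard Ledrappier–Young argument, as in [6].

**Lemma 5.** *Almost surely, the conditional law of $X_j$ given $J_{j-1}$ is exact dimensional with dimension $(I_j-I_{j-1})/\chi$.*

*Proof.* Let $\mathbb P_\omega$ be conditional probability given $J_{j-1}$, and let $B(\omega,\rho)=\{\omega':|X_j(\omega')-X_j(\omega)|\le\rho\}$.

Conditioning on $(\omega_1,J_{j-1})$ is the same as conditioning on $(\omega_1,J_{j-1}\circ\sigma)$. On such a fibre, $X_j-r_{\omega_1}X_j\circ\sigma$ is constant. Hence
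$$\mathbb P_\omega\big([\omega_1]\cap B(\omega,\rho)\big)=\mathbb P_\omega([\omega_1])\,\mathbb P_{\sigma\omega}\big(B(\sigma\omega,\rho/|r_{\omega_1}|)\big).$$
Put $\varphi_\rho(\omega)=\log\mathbb P_\omega([\omega_1]\mid B(\omega,\rho))-\log\mathbb P_\omega([\omega_1])$. For $R>\operatorname{osc}X_j$, iteration gives
$$-\log\mathbb P_\omega\big(B(\omega,R|r_{\omega|n}|)\big)=\sum_{i=0}^{n-1}\varphi_{R|r_{\omega_{i+1}}\cdots r_{\omega_n}|}(\sigma^i\omega).$$

By differentiation of measures, $\varphi_\rho$ converges almost surely as $\rho\to0$ to a function with mean $H(\omega_1\mid J_{j-1})-H(\omega_1\mid J_j)=I_j-I_{j-1}$. The Besicovitch covering lemma on each fibre gives
$$\mathbb P\Big(\inf_\rho\mathbb P_\omega([\omega_1]\mid B(\omega,\rho))<t\Big)=O(t),$$
so $\sup_\rho|\varphi_\rho|$ is integrable. By Maker's ergodic theorem [13], the sum above is $n(I_j-I_{j-1})+o(n)$. Finally, $-\log|r_{\omega|n}|=n\chi+o(n)$. ∎

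**Lemma 6.** *For every $\varepsilon>0$ there is $C$ with the following property. For every $T\ge1$ there is a measurable $g:\mathcal A^{\mathbb N}\to[0,1]$ with $\mathbb Eg\ge1-\varepsilon$ and*
$$\mathbb E\big[g;\,|V_T-z|\le\rho\big]\le C\rho^{I_k/\chi-\varepsilon}\,\mathbb P(|V_T-z|\le C)\qquad(z\in\mathbb R^{k+1},\ 0<\rho\le1).$$

*Proof.* We prove the statement for $V^j=(T^jX_0,\dots,TX_{j-1},X_j)$ and $I_j$ by induction on $j$. The case $j=-1$ is trivial. All constants below are independent of $T$.

Suppose $g$ works for $V^{j-1}$, with exponent $e=I_{j-1}/\chi-\varepsilon$. Let $\tau$ be the first $n\ge0$ with $|r_{\omega|n}|\le1/T$. Then $\tau=O(1+\log T)$. On the event $\omega|\tau=w$,
$$TV^{j-1}=z_w+L_w(V^{j-1}\circ\sigma^\tau),$$
where $L_w$ is $Tr_w$ times the upper left $j\times j$ block of $\Delta_TU_w\Delta_T^{-1}$. By (1), both $L_w$ and $L_w^{-1}$ are uniformly bounded.

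Apply the induction hypothesis on each of these cylinders and sum with weights $p_w$. This gives
$$\mathbb E\big[g\circ\sigma^\tau;\,|TV^{j-1}-z'|\le\rho\big]\le C_1\rho^e\,\mathbb P(|TV^{j-1}-z'|\le C_1).$$
For $\rho$ bounded away from zero, the inequality holds simply by enlarging $C_1$. We may replace $g\circ\sigma^\tau$ here by $g_1=\mathbb E[g\circ\sigma^\tau\mid J_{j-1}]$.

By Lemma 5 there is an event $G$, not depending on $T$, with $\mathbb P(G)\ge1-\varepsilon$ and
$$\mathbb P\big(G,\ |X_j-y|\le\rho\mid J_{j-1}\big)\le C_2\rho^{(I_j-I_{j-1})/\chi-\varepsilon}$$
for all $y$ and all $\rho\le1$. Since $V^j=(TV^{j-1},X_j)$,
$$\mathbb E\big[g_11_G;\,|V^j-(z',y)|\le\rho\big]\le C_1C_2\rho^{I_j/\chi-2\varepsilon}\,\mathbb P(|TV^{j-1}-z'|\le C_1).$$
The left side vanishes unless $|y|\le\sup|X_j|+1$. In that case the last probability is at most $\mathbb P(|V^j-(z',y)|\le C_3)$. Thus $g_11_G$ works with $2\varepsilon$ in place of $\varepsilon$. ∎

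### 2.3. One scale

Fix $0<\alpha<d_*$ and $\varepsilon>0$, and let $\delta=3^{-m}$. A *$\delta$-cell* is an interval $[l\delta,(l+1)\delta)$ with $l\in\mathbb Z$.

For a real random variable $W$, call a $\delta$-cell $Q$ *heavy* if
$$\mathbb P(W\in Q)>\delta^\alpha\,\mathbb P(W\in\widehat Q),$$
where $\widehat Q$ is the unit cell containing $Q$. Each unit cell contains at most $\delta^{-\alpha}$ heavy cells. Call $W$ *spread* if it lies within distance $\delta$ of a heavy cell with probability at most $3\varepsilon$.

Let $L=1+\max_{[0,1]}|\gamma'|$. Call $s\in\Lambda_\delta$ *good for $T$* if $c+\lambda\,v\cdot V_T$ is spread whenever
$$c\in\mathbb R,\qquad r_*\le|\lambda|\le1,\qquad |v-\gamma(s)|\le L\delta.$$

**Lemma 7.** *If $\delta$ is small enough, then for every $T\ge1$ all but at most $\varepsilon/\delta$ points of $\Lambda_\delta$ are good for $T$.*

*Proof.* Choose $\alpha'\in(\alpha,d_*)$ and let $\eta$ be the law of $V_T$. Lemma 6 gives a measure $\eta'\le\eta$ of mass at least $1-\varepsilon$ with
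$$\eta'(B(z,\rho))\le C\rho^{\alpha'}\eta(B(z,C))\qquad(\rho\le1).$$

Tile space by unit cubes $R$, and let $R^*$ be the $(C+1)$-neighbourhood of $R$. Then $\sum_R\eta(R^*)\le C'$. Discard the cubes with $\eta(R)\le\varepsilon\eta(R^*)/C'$; their total mass is at most $\varepsilon$. On each remaining cube, $\eta_R=\eta'|_R/\eta(R)$ satisfies $\eta_R(B(z,\rho))\le C''\rho^{\alpha'}$. Here $C''$ is independent of $R$, $T$ and $\delta$.

For each $s$ that is not good, choose a witness $(c,\lambda,v)$. Let $N_s$ be the set of $z$ for which $c+\lambda v\cdot z$ is within $\delta$ of a heavy cell. Then $\eta(N_s)>3\varepsilon$, so
$$\sum_{R\text{ remaining}}\eta(R)\,\eta_R(N_s)>\varepsilon .$$

The image of a unit cube $R$ under $z\mapsto c+\lambda v\cdot z$ has bounded diameter, and $(v-\gamma(s))\cdot z$ varies by $O(\delta)$ on $R$. Hence $\gamma(s)\cdot(N_s\cap R)$ is covered by $O(\delta^{-\alpha})$ intervals of length $\delta$. Sum the last display over $s$ and apply (GGW) to each $\eta_R$. We obtain $\varepsilon\delta\,\#\{s\text{ not good}\}\to0$, uniformly in $T$. ∎

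### 2.4. All scales

The next argument is a variant of the local entropy averages of Hochman and Shmerkin [10]. Let $Q_n(\omega)$ be the $3^{-n}$-cell containing $Z(\omega)$.

**Proposition 8.** *For $\theta\in\{0,1\}$, almost surely*
$$\liminf_{n\to\infty}-\frac1n\log\mathbb P\big(Z\in Q_n(\omega)\,\big|\,[\omega|\theta n]\big)\ge(\log3-\theta\chi)\,d_* .$$

*Proof.* We may assume that the right side is positive. Fix $\alpha$, $\varepsilon$ and $\delta=3^{-m}$ as in Lemma 7. Let $\tau_i$ be the first $n\ge0$ with $|r_{\omega|n}|\le\delta^i$. Let $\mathcal F_i$ be the partition into the cylinders $[\omega|\tau_i]$, and $\mathcal Q_i$ the partition according to the $\delta^i$-cell of $Z$.

*Step 1: most conditional laws are spread.* On an atom $[w]$ of $\mathcal F_i$, for any $T\ge1$,
$$\delta^{-i}Z=\text{const}+(\delta^{-i}r_w)\,(\pi U_w\Delta_T^{-1})\cdot(V_T\circ\sigma^{|w|}),\qquad r_*\le|\delta^{-i}r_w|\le1.$$
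Given $N$, take $T=N\log(1/\delta)/\chi$. Almost surely, $\tau_i/T=i/N+o(1)$ uniformly in $i<N$.

Let $s_i=\delta\lfloor i/(N\delta)\rfloor$. By (3), for large $N$ the vector $\pi U_{\omega|\tau_i}\Delta_T^{-1}$ is within $L\delta$ of $\gamma(s_i)$ for every $i<N$. By Lemma 7, the law of $\delta^{-i}Z$ conditioned on $\mathcal F_i(\omega)$ is therefore spread for all but $\varepsilon N+O(1)$ indices $i<N$.

*Step 2: heavy cells are rarely visited.* Let $E_i$ be the event that $\delta^{-i}Z(\omega)$ lies in a heavy cell of this conditional law. Let $E_i'$ be the union of the atoms of $\mathcal F_{i+\lceil\sqrt i\rceil}$ that meet $E_i$. By (2), the oscillation of $\delta^{-i}Z$ on such an atom is $O(i^k\delta^{\sqrt i})$, which is less than $\delta$ for large $i$. Step 1 gives
$$\limsup_N\frac1N\sum_{i<N}\mathbb P(E_i'\mid\mathcal F_i)\le4\varepsilon\quad\text{almost surely.}$$

Put $\zeta_i=1_{E_i'}-\mathbb P(E_i'\mid\mathcal F_i)$. Then $|\zeta_i|\le1$, and $\mathbb E\zeta_i\zeta_j=0$ when $j>i+\lceil\sqrt i\rceil$. So $N^{-1}\sum_{i<N}\zeta_i$ has second moment $O(N^{-1/2})$. It tends to zero almost surely along the cubes $N=l^3$, and hence along all $N$. Thus, almost surely, for large $N$ at most $5\varepsilon N$ of the events $E_i$ with $i<N$ occur.

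*Step 3: removing the extra conditioning.* Put $u=\omega|\theta n$ and $N=\lfloor n/m\rfloor$. Let $i_0$ be least with $\delta^{i_0}<|r_u|$. Define
$$R_n=\prod_{i=i_0}^{N-1}\frac{\mathbb P(\mathcal Q_{i+1}(\omega)\mid\mathcal Q_i(\omega)\cap[u])}{\mathbb P(\mathcal Q_{i+1}(\omega)\mid\mathcal Q_i(\omega)\cap\mathcal F_i(\omega))}.$$
For $i\ge i_0$, the cylinder $[u]$ is a union of atoms of $\mathcal F_i$. On $[u]$, the $i$th factor is measurable for $\mathcal Q_{i+1}\vee\mathcal F_{i+1}$. Its conditional expectation given $\mathcal Q_i\vee\mathcal F_i$ is at most one, because the possible numerators sum to at most one. Hence $\mathbb ER_n\le1$, and almost surely $R_n\le n^2$ for large $n$.

Outside $E_i$, the $i$th denominator is at most $\delta^\alpha$. The numerators telescope, so
$$\mathbb P(Z\in Q_n(\omega)\mid[u])\le\mathbb P(\mathcal Q_N(\omega)\mid[u])\le n^2\delta^{\alpha(N-i_0-5\varepsilon N)}.$$
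Now $N\log(1/\delta)=n\log3+O(1)$ and $i_0\log(1/\delta)=\theta\chi n+o(n)$. Let $\varepsilon\downarrow0$ and $\alpha\uparrow d_*$ along sequences. ∎

**Proof of Theorem 3.** Proposition 8 with $\theta=0$ and the mass distribution principle show that the law of $Z$ has lower local dimension at least $d_*$ almost everywhere. Its upper local dimension is almost everywhere at most $1$, and at most $\dim\nu_k=I_k/\chi$ by (FH). ∎

## 3. Reduction of Theorem 1 to an entropy inequality

Fix $a\in(1/2,1)$ and put
$$b=2a-1,\qquad S=4a-1=1+2b .$$
Take $\mathcal A=\{-1,0,1\}$, $r_{\pm1}=a$, $r_0=-b$ and $p_i=|r_i|/S$. Then
$$H(p)=\chi+\log S.\tag{4}$$

Let $x(\omega)=\sum_{n\ge1}(\omega_n+1)3^{-n}$ and $X_j=M_{j,a}(x(\omega))/j!$. Differentiate the identity $X_0=T_{\omega_1}(X_0\circ\sigma)$ in $a$, with $\omega$ fixed. This shows that $(X_0,\dots,X_k)$ is a system as in Theorem 3, with $(U_i)_{j,j-1}=\partial_ar_i/r_i$. These entries equal $1/a$ or $2/b$, so every $\kappa_j$ is positive.

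**Lemma 9.** *Let $k\ge0$. Then $\dim_H\operatorname{Graph}M_{k,a}\le s(a)$, with equality if $I_k\ge\chi$.*

*Proof.* Take $Z=k!X_k$. By (2), the graph is covered by $O(n^k(3S)^n)$ squares of side $3^{-n}$. This gives the upper bound, as in [2].

Push $\mathbb P$ to the graph by $(x,Z)$. Almost surely, the triadic square of side $3^{-n}$ containing the image of $\omega$ has mass
$$p_{\omega|n}\,\mathbb P(Z\in Q_n(\omega)\mid[\omega|n]).$$
If $I_k\ge\chi$, Proposition 8 and (4) bound this by
$$\exp\big(-n(H(p)+\log3-\chi)+o(n)\big)=(3S)^{-n+o(n)}.$$
The mass distribution principle gives the lower bound. ∎

Since $I_k\ge I_1$ for $k\ge1$, Theorem 1 follows from the next result.

**Proposition 10.** *For every $a\in(1/2,1)$ we have $I_1\ge\chi$.*

## 4. Proof of Proposition 10

Write $\xi=\omega_1$ and $q=\mathbb P(\xi\ne0)=(1+b)/S$. Use the centred variables
$$X=\frac{2X_0-1}{1-a}=\sum_{n\ge1}\omega_nr_{\omega|n-1},\qquad Y=\partial_aX.$$
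The pair $(X,Y)$ is an invertible affine image of $(X_0,X_1)$. By (4), our goal is equivalent to
$$H(\xi\mid X,Y)\le\log S.\tag{5}$$

The pair $(X',Y')=(X,Y)\circ\sigma$ is independent of $\xi$, and its law is symmetric under negation. We have
$$(X,Y)=\begin{cases}(\xi+aX',\ X'+aY')&\xi=\pm1,\\(-bX',\ -2X'-bY')&\xi=0.\end{cases}\tag{6}$$

### 4.1. Two entropy bounds

**Lemma 11.** *For every $a\in(1/2,1)$, $H(|\xi|\mid X)<\log S$.*

*Proof.* We first show that
$$\mathbb P(X_0\le b/a)\le Sb/a.\tag{7}$$
For $b\ge1/2$ the right side is at least one, so assume $b<1/2$.

Let $\eta$ be a nonatomic probability measure on $[0,1]$, symmetric about $1/2$, with $\eta[0,y]\le Sy$ for all $y\ge0$. Then $\tilde\eta=\sum p_iT_i\eta$ is nonatomic and symmetric, and it satisfies the same bound:

- For $y\le1-a$, we have $\tilde\eta[0,y]=(a/S)\eta[0,y/a]\le y$.
- For $1-a\le y\le1/2$, we have $\tilde\eta[0,y]\le1/2\le S(1-a)\le Sy$.
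- For $y\ge1/2$, we have $\tilde\eta[0,y]\le1-a/S+(y-1+a)=y+2ab/S\le Sy$, since $a/S\le1/2$.

Iterate from Lebesgue measure and pass to the weak limit, which is the law of $X_0$. This proves (7).

Let $O=\{1-a\le X_0\le a\}$. This event contains $\{\xi=0\}$, which has probability $p_0=b/S$. By (7) and symmetry,
$$\mathbb P(O,\ \xi\ne0)\le\frac{2a}S\cdot\frac{Sb}a=2Sp_0.$$
The function $\psi(v)=(1+v)\log(1+v)-v\log v$ satisfies $0<\psi'(v)\le1/v$ and $\psi(2)=\log(27/4)<2$. Therefore
$$H(|\xi|\mid X)\le H(|\xi|\mid1_O)\le p_0\psi(2S)<\frac bS(2+\log S)\le\log S .$$
The last step is the inequality $\log(1+2b)\ge2b/(1+b)$. ∎

**Lemma 12.** *For every real random variable $W$ and every $0<t<1$,*
$$H(\xi\mid W)\le\mathbb E(W-\xi)^2\,\log(1/t)+\log(1+2t).$$

*Proof.* By Poisson summation, the periodic function $w\mapsto\sum_{n\in\mathbb Z}t^{(w-n)^2}$ has positive Fourier coefficients, so it is largest at $w=0$. Thus
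$$\frac{\sum_{|n|\le1}t^{(w-n)^2}}{1+2t}\le\frac{\sum_{n\in\mathbb Z}t^{(w-n)^2}}{\sum_{n\in\mathbb Z}t^{n^2}}\le1 .$$
For the first inequality, note that each ratio is $t^{w^2}$ times an average of $\cosh(2nw\log t)$ with weights $t^{n^2}$, and the averaged quantity increases with $|n|$. Now apply Gibbs' inequality to the subprobability vector $\big(t^{(W-n)^2}/(1+2t)\big)_{|n|\le1}$. ∎

### 4.2. The range $0<b\le1/4$

Here we use a transversality estimate in the spirit of Solomyak [20]. Let $L_t=tX-Y$ and $L_t'=L_t\circ\sigma$. By (6),
$$L_t=t\xi+aL'_{t-1/a}\quad(\xi\ne0),\qquad L_t=-bL'_{t-2/b}\quad(\xi=0).$$
Put $g(t)=\sum_{n\ge0}a^n|t-n/a|$, so that $g(t)=|t|+ag(t-1/a)$. For $t\le2/b$,
$$b\,g(t-2/b)=\frac1{(1-a)^2}-\frac{bt}{1-a}=t+\sum_{n\ge1}a^n(n/a-t)\le g(t).$$
Induction on the partial sums of the series for $X$ and $Y$ now gives $|L_t|\le g(t)$ for all $t\le2/b$.

Take $t=3/a$, which is less than $2/b$. If $\xi\ne0$, then $|L_t/t-\xi|$ is at most
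$$\sum_{n\ge1}a^n\Big|1-\frac n3\Big|=\frac13\Big(2a+a^2+\frac{a^4}{(1-a)^2}\Big)<0.91\qquad(0<a\le5/8).\tag{8}$$
Hence $\xi=|\xi|\operatorname{sgn}L_t$, and (5) follows from Lemma 11.

### 4.3. Second moments

Put $D=(3+5b)(1-b^2)$. Direct calculation gives
$$1-\mathbb Er_\xi^2=\frac D{4S},\qquad\mathbb E[r_\xi\,\partial_ar_\xi]=\frac{1+2b+5b^2}{2S},\qquad\mathbb E(\partial_ar_\xi)^2=\frac{1+5b}S .$$
Define
$$K=\frac{4(1+b)}D,\qquad A=\frac{2(1+2b+5b^2)}D,\qquad B=\frac{4(1+5b)}D .$$
Taking second moments in (6) gives $\mathbb EX^2=K$, $\mathbb EXY=KA$ and $\mathbb EY^2=K(B+2A^2)$. Thus
$$\mathbb E(uX+vY)^2=K\,\Phi(u,v),\qquad\Phi(u,v)=u^2+2Auv+(B+2A^2)v^2.$$
Also $\mathbb E\xi X=q$ and $\mathbb E\xi Y=0$.

### 4.4. The range $1/4\le b\le3/5$

Let $W$ be the point of $[-1,1]$ nearest to $X-Y/5$. By (6),
$$X-\frac Y5-\xi=\begin{cases}\frac1{10}\big((3+5b)X'-(1+b)Y'\big)&\xi=\pm1,\\[2pt] \frac15\big((2-5b)X'+bY'\big)&\xi=0.\end{cases}$$
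When $\xi=\pm1$ this error is symmetric, so truncation to $[-1,1]$ removes at least half of its second moment. Hence
$$\mathbb E(W-\xi)^2\le\frac K{200S}\Big[(1+b)\Phi(3+5b,-1-b)+8b\,\Phi(2-5b,b)\Big].$$

We claim that the right side is at most $2b/5$. This is equivalent to $\mathcal R\ge0$, where
$$\mathcal R=20bS(3+5b)(1-b)-(1+b)\Phi(3+5b,-1-b)-8b\,\Phi(2-5b,b).$$
Substitute $y=5b-2\in[-3/4,1]$ and expand:
$$5^6D^2\mathcal R=(1-y^2)(3225260+2354164y)+407945+e(y),$$
where
$$e(y)=144531y-155474y^4+120914y^5-7220y^6-14820y^7-3067y^8-257y^9-8y^{10}.$$
The first product is nonnegative. For $0\le y\le1$, summing the negative coefficients gives $e(y)\ge-180846$. For $|y|\le3/4$, summing all absolute values gives $|e(y)|\le\frac34\cdot446291<407945$. This proves the claim.

Lemma 12 with $t=b/5$ now gives
$$H(\xi\mid X,Y)\le\frac{2b}5\log\frac5b+\log\Big(1+\frac{2b}5\Big).$$
The function $(5+6b)\log(5/b)$ is decreasing: with $u=5/b$, its derivative is $6\log u-u-6<0$. At $b=1/4$ it equals $6.5\log20<20$. Therefore
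$$\frac{2b}5\log\frac5b<\frac{8b}{5+6b}\le\log\frac{1+2b}{1+2b/5},$$
where we used $\log(u/v)\ge2(u-v)/(u+v)$ for $u\ge v>0$. This proves (5).

### 4.5. The range $3/5\le b<1$

Since $q\ge1/3$, comparison of Taylor coefficients gives
$$\mathbb Ee^{t\xi}=1+q(\cosh t-1)\le e^{qt^2/2}.$$
By the variational inequality for relative entropy, a law on $\mathcal A$ with mean $M$ therefore has relative entropy at least $M^2/(2q)$ with respect to $p$. For $W=X-Y/(3A)$, Cauchy–Schwarz yields
$$I_1\ge\frac{\mathbb E\big[\mathbb E(\xi\mid X,Y)^2\big]}{2q}\ge\frac{(\mathbb E\xi W)^2}{2q\,\mathbb EW^2}=\frac q{2\,\mathbb EW^2}.$$

Next,
$$\frac{D^2(A^2-B)}{4b^3}=50b+40-\frac8b-\frac{16}{b^2}-\frac2{b^3}.$$
The right side is increasing and is positive at $b=3/5$. Thus $B\le A^2$, which gives $\mathbb EW^2\le2K/3$. Hence
$$I_1\ge\frac{3q}{4K}=\frac{3(3+5b)(1+b)(1-b)}{16S}.$$
On the other hand, $x\log(1/x)\le(1-x^2)/2$ for $0<x\le1$, so
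$$\chi\le\frac{3-2a^2-b^2}{2S}=\frac{(5+3b)(1-b)}{4S}.$$
Finally, $3(3+5b)(1+b)-4(5+3b)=15b^2+12b-11>0$ for $b\ge3/5$. So $I_1\ge\chi$.

This completes the proofs of Proposition 10 and Theorem 1. ∎

## 5. Proof of Theorem 2

The mechanism of the dimension drop goes back to Garsia [9] and Przytycki–Urbański [17]. We write $T_w$ for the composition along a word $w$.

**Lemma 13.** *Let $\Gamma$ be a finite set of nonempty words whose cylinders partition $\mathcal A^{\mathbb N}$. Choose $w\in\Gamma$ with probability $p_w$. If $H(T_w)<\mathbb E\log(1/|r_w|)$, then $a\in\mathcal E$.*

*Proof.* Let $\varpi$ be the law of the map $T_w$. By hypothesis, $\log(\varpi(T_w)/|r_w|)$ has positive mean. By Hoeffding's inequality there is $c>0$ such that, for every $n$, the set
$$\mathcal G=\Big\{w=w^1\cdots w^n\in\Gamma^n:\ |r_w|\le e^{-cn}\prod_j\varpi(T_{w^j})\Big\}$$
has probability at least $1-e^{-cn}$. The *distinct* intervals $T_w[0,1]$ with $w\in\mathcal G$ have total length at most $e^{-cn}$.

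Choose an integer $M\ge1$ with $|\Gamma|S^{-M}\le e^{-c}$, and put $N=Mn$. For each word $u$ of length $N$, cover the graph above $x([u])$ as follows.

- Cover the parts belonging to all $uw$ with $w\in\mathcal G$ together, by at most $3^N|r_u|e^{-cn}+|\Gamma|^n$ squares of side $3^{-N}$.
- For each $w\in\Gamma^n\setminus\mathcal G$, cover the part belonging to $uw$ by at most $3^{|uw|}|r_{uw}|+1$ squares of side $3^{-|uw|}$.

Recall that $3^{s(a)}=3S$ and $|r_v|S^{-|v|}=p_v$. The sum of the $s(a)$th powers of all the side lengths is therefore at most
$$2e^{-cn}+2|\Gamma|^nS^{-N}\le4e^{-cn}.$$
All sides lie between $3^{-M'n}$ and $3^{-n}$, for a fixed $M'$. So the sum still tends to zero if the exponent is lowered by less than $c/(M'\log3)$. ∎

**Proof of (c).** If $h(a)<\chi$, apply Lemma 13 with $\Gamma=\mathcal A^n$ for large $n$. If $h(a)\ge\chi$, then the law of $X_0$ has dimension one by (EO). Lemma 5 gives $I_0=\chi$, and Lemma 9 gives $a\notin\mathcal E$. ∎

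**Proof of (b).** Suppose that $1/a$ is not an algebraic integer. Then $1\notin a\mathbb Z[a]$. Modulo this ideal, $T_w(0)$ equals $0$ if $w$ begins with $-1$, and equals $1$ if $w$ begins with $1$. Thus $T_{\omega|n}$ and $|\xi|$ together determine $\xi$.

Also $X_0=T_{\omega|n}(X_0\circ\sigma^n)$, and $X_0\circ\sigma^n$ is independent of $\omega|n$. By the data processing inequality and Lemma 11,
$$H(\xi\mid T_{\omega|n})=H(|\xi|\mid T_{\omega|n})\le H(|\xi|\mid X_0)<\log S.$$
The chain rule and (4) give
$$H(T_{\omega|n})-H(T_{\omega|n-1})=H(p)-H(\xi\mid T_{\omega|n})>\chi .$$
Hence $h(a)\ge\chi$, and (c) applies. A rational $a\in(1/2,1)$ satisfies our assumption because $1<1/a<2$. ∎

**Proof of (a).** Here $b=a^m$, and $1/a$ is a multinacci number, hence a Pisot number. We work with the conjugate maps
$$\phi_{\pm1}(y)=ay\pm1,\qquad\phi_0(y)=-a^my$$
on $\mathsf I=[-1/(1-a),1/(1-a)]$. Their self-similar measure $\mu$ is the law of $X$.

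Let $\Gamma_N$ consist of the minimal words with $|r_w|\le a^N$, and let $\varpi_N$ be the law of $\phi_w$ for $w\in\Gamma_N$. These maps have slopes $\pm a^{N+j}$ with $0\le j<m$. Their translations have the form $\sum_{i<N}e_ia^i$ with $e_i\in\{-1,0,1\}$. By Garsia's separation lemma for Pisot numbers [8], distinct such sums differ by at least $ca^N$, with $c>0$ independent of $N$. Hence there is $C$ such that:

$(*)$ *Every interval of length $2a^N$ meets $\phi(\mathsf I)$ for at most $C$ maps $\phi$ in the support of $\varpi_N$.*

*Step 1: $\mu$ does not have a bounded density.* The word $(0)$ gives the map $y\mapsto-by$. The words $(1,-1,\dots,-1)$ and $(-1,1,\dots,1)$ of length $m$ both give $y\mapsto by$. Concatenating these three words shows that
$$\mu(b^n\mathsf I)\ge b^n(S^{-1}+2S^{-m})^n.$$
Since $a<0.62$, we have $aS<1$, so $bS^{m-1}<1$. This is equivalent to $S^{-1}+2S^{-m}>1$. Hence $\mu(b^n\mathsf I)/b^n\to\infty$.

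*Step 2: $\mu$ is not absolutely continuous* (compare Lau–Ngai–Rao [12]). Suppose it has a density $f$, and take a Lebesgue point $y$ with $0<f(y)<\infty$. We have $\mu=\sum_\phi\varpi_N(\phi)\,\phi\mu$. By $(*)$, for large $N$ there is a map $\phi$ such that $\phi(\mathsf I)$ meets $B(y,a^N)$ and $\varpi_N(\phi)\ge f(y)a^N/C$. For any interval $E\subset\mathsf I$,
$$\varpi_N(\phi)\mu(E)\le\mu(\phi(E))\le\big(f(y)|E|+o(1)\big)a^N.$$
Letting $N\to\infty$ gives $\mu(E)\le C|E|$, contradicting Step 1.

*Step 3: the entropy deficit.* Partition $\mathbb R$ into intervals of length $a^N$. Let $f_N$ be the density obtained by spreading the $\mu$-mass of each interval uniformly over it. Then $\int f_N\log f_N\to\infty$. Otherwise a subsequence of $(f_N)$ would be uniformly integrable, and $\mu$ would be absolutely continuous.

By $(*)$, the interval containing $X$ determines the map $\phi_w$ up to $C$ choices. So
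$$H(\varpi_N)\le N\log(1/a)-\int f_N\log f_N+\log C .$$
For large $N$ this is less than $N\log(1/a)$, which is at most $\mathbb E\log(1/|r_w|)$. Lemma 13 applies. ∎

## 6. Proof of Corollary 4

Let the $\omega_n$ be independent fair signs. Put $X=\sum_{n\ge0}\omega_{n+1}\lambda^n$, $X_j=\partial_\lambda^jX/j!$ and $Y=X_1$. This is a system as in Theorem 3, with $\kappa_j=1/\lambda$ and $\chi=\log(1/\lambda)$. The weighted series is $P(\lambda\partial_\lambda)X$, which has the form $\sum_{j\le k}c_jX_j$ with $k=\deg P$ and $c_k\ne0$. Since $I_1\le I_k\le\log2$, it suffices to prove
$$I_1\ge\min\{\log2,\chi\}.$$

If $\lambda\le5/8$, then $X-\lambda Y/3$ has sign $\omega_1$ by (8). So $I_1=\log2$.

If $\lambda\ge5/8$, put
$$W=X-\frac{\lambda(1-\lambda^2)}{1+\lambda^2}Y,\qquad u=1-\lambda^4.$$
Summing the series gives $\mathbb E\omega_1W=1$ and $\mathbb EW^2=1/u$. Hence $M=\mathbb E(\omega_1\mid X,Y)$ satisfies $\mathbb EM^2\ge u$, and
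$$I_1=\mathbb E\sum_{j\ge1}\frac{M^{2j}}{2j(2j-1)}\ge\frac u2+\frac{u^2}{12}.$$
The function $u/2+u^2/12+\frac14\log(1-u)$ is concave and vanishes at $0$. It is positive at $u=1-(5/8)^4$, where its first two terms sum to more than $0.483$ and $\log(8/5)<0.471$. Therefore $I_1\ge-\frac14\log(1-u)=\chi$ throughout the range. ∎
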